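\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dG}{d\Gamma}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[Mass and Charge at Arbitrary Coupling]{Mass and Charge of the
  Regularized Electron-Positron Field at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
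\begin{abstract}
  We study the electron-positron field with Coulomb interaction and an
  ultraviolet cutoff as an exact many-body problem, for every value of
  the fine structure constant. In a periodic box the vacuum is unique,
  the physical mass of the electron is at least the bare mass, and
  external charges cannot bring the energy below that of the vacuum.
  For every smooth momentum cutoff the vacuum energy has a
  thermodynamic limit and the renormalized charge is zero: as the
  cutoff is removed, nuclei neither interact nor bind electrons. The
  cause is a correlation effect that Hartree-Fock states cannot show,
  combined with the failure of local charge conservation. For a lattice
  cutoff, which conserves charge locally, the renormalized charge is
  positive at every coupling and every finite cutoff.
\end{abstract}

\maketitle

\section{Introduction\label{S1}}

In quantum electrodynamics (QED) without photons, a quantized Dirac
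field acts on itself through Coulomb's law. We put the field on a torus
of side $L$ and regularize it at the momentum $\Lambda$,
\begin{equation}\label{psi}
  \Psi(x):=L^{-3/2}\sum_{|p|<\Lambda}\chi(p/\Lambda)\,\Psi_p\,e^{ip\cdot x},
  \qquad \rho(x):=\Psi^*(x)\Psi(x).
\end{equation}
Here $p\in(2\pi/L)\zz^3$, and the four components of the $\Psi_p$ obey
the canonical anticommutation relations (CAR). The one-particle space
$\gH$ has a finite dimension $2n$. The cutoff is \emph{sharp} if
$\chi=1$ on the unit ball. It is \emph{smooth} if
$\chi\in C^\infty(\rz^3)$ is radial, $0\le\chi\le1$, $\chi(0)=1$, and
$\chi(p)=0$ for $|p|\ge1$.

With $\hat f(q)=\int f(x)e^{-iq\cdot x}dx$ and $w(q)=4\pi/|q|^2$, the
Coulomb form is
$$
\cD(f,g):=L^{-3}\sum_{q\ne0}w(q)\,\hat f(q)^*\,\hat g(q).
$$
Let $D_0(p)=\boldsymbol\alpha\cdot p+m_0\beta$ be the Dirac operator
with bare mass $m_0>0$, and let $\nu$ be a real external charge density
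(the nuclei) with $\cD(\nu,\nu)<\infty$. The Hamiltonian is
\begin{equation}\label{ham}
  \bH(\nu):=\bT+\frac\alpha2\,\cD(\rho-\nu,\rho-\nu),\qquad
  \bT:=\sum_p\Psi_p^*D_0(p)\Psi_p ,
\end{equation}
and $\bH:=\bH(0)$. The charge $\cQ:=\sum_p\Psi^*_p\Psi_p-n$ is
conserved. We write $E(Q,\nu)$ for the lowest eigenvalue of $\bH(\nu)$
in the sector $\cQ=Q$, and $E_0$ for the lowest eigenvalue of $\bH$.

For comparison we also consider the \emph{lattice} cutoff. There $x$
runs through a cubic lattice of spacing $1/\Lambda$, with $\Lambda L$ an
odd integer, integrals are Riemann sums, $p$ and $q$ run through the
Brillouin zone, $\chi=1$, and
$$
D_0(p)=\sum_{i=1}^3\alpha_i\Lambda\sin\frac{p_i}\Lambda
+\beta\Big(m_0+r_0\Lambda\sum_{i=1}^3\big(1-\cos\frac{p_i}\Lambda\big)\Big),
\qquad 0\le r_0\le1 .
$$

Up to a constant, $\bH$ is the periodic version of the bare Hamiltonian
of Lieb and Siedentop \cite{LS}. They work with the sharp cutoff and
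regard a smooth one as equivalent. By a self-consistent normal ordering
they absorb part of the interaction into a dressed Dirac operator, whose
mass exceeds $m_0$ if $\alpha\log(\Lambda/m_0)$ is small. They suggest
that the remaining interaction is less important, while pointing out
that their vacuum is not the state of lowest energy.

Later work on this Hamiltonian has mostly stayed within Hartree-Fock
theory. Hainzl, Lewin and Solovej \cite{HLSo} identified the dressed
vacuum of \cite{LS} as the Hartree-Fock minimizer. They left open the
thermodynamic limit of the full model and the physical relevance of the
normal ordering. The Hartree-Fock vacuum is stable for $\alpha\le4/\pi$
(Bach et al.\ \cite{BBHS}), and its charge renormalization is studied in
\cite{GLS,Sok}. Hainzl, Lewin and S\'er\'e \cite{HLSe} proved, in
Hartree-Fock theory with $\alpha<4/\pi$, that the vacuum cancels every
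external charge as $\Lambda\to\infty$, as Landau and Pomeranchuk
\cite{LP} had predicted. Beyond mean-field theory one knows the
stability of a no-pair model \cite{LL}, the existence of ground states
when the interaction is cut off in space \cite{BDG,Ta}, and bounds on
the vacuum energy per site of lattice QED \cite{ZV}.

Our goal is to say what mass and charge are in the exact theory. The
physical mass $m$ and the charge renormalization factor $Z(\nu)$ are
defined by
\begin{equation}\label{mZ}
  m:=E(1,0)-E_0,\qquad E(0,\nu)-E_0=:Z(\nu)\,\frac\alpha2\,\cD(\nu,\nu).
\end{equation}
Nothing below requires $\alpha$ to be small. In Section \ref{S2} we
show, for all three cutoffs and all $\Lambda$ and $L$, that the vacuum
is unique and that
\begin{equation}\label{main1}
  \bH(\nu)\ge E_0+m_0|\cQ| .
\end{equation}
In particular $m\ge m_0$. In Sections \ref{S3}--\ref{S5} we show that
for every smooth cutoff
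\begin{equation}\label{main2}
  E(Q,\nu)-E(Q,0)\to0\qquad(\Lambda\to\infty),
\end{equation}
provided the bare parameters are tuned so that $\alpha$, $m_0/\Lambda$
and $E(Q,0)-E_0$ stay bounded. This is our main result, Theorem
\ref{T2}. It says that $Z(\nu)\to0$ and that there are no atoms in the
limit. In Section \ref{S6} we show that for the lattice cutoff
$Z(\nu)\ge(1+C\alpha(\Lambda/m_0)^8)^{-1}$ for weak external
potentials, uniformly in the volume. We have not been able to decide
whether \eqref{main2} holds for the sharp cutoff.

Several ideas are borrowed. Vafa and Witten \cite{VW} observed that a
positive fermion determinant turns bounds in a fixed background field
into mass inequalities. The uniqueness proof is Lieb's spin reflection
argument \cite{L89}; see Wei et al.\ \cite{Wei} for a general form of
this positivity. The infrared bound in Section \ref{S3} follows the
pattern of \cite{DLS,KLS}. Lemma \ref{Lwick} is related to the approach
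to quasi-free states under a free evolution \cite{LR}, and Section
\ref{S6} uses a complex shift in the manner of McBryan and Spencer
\cite{MS}. What the results mean, and what they leave open, is discussed
in the last section.

\section{Positivity and the Mass of the Electron\label{S2}}

In this section the cutoff may be any of the three. In the chiral
representation $\gH=\gK\oplus\gK$ with $\dim\gK=n$, and
\begin{equation}\label{chiral}
  D_0=\begin{pmatrix}k&-\mu\\-\mu&-k\end{pmatrix},\qquad
  \beta=-\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad k=k^*,\quad\mu\ge m_0 .
\end{equation}
Let $V_j$ run through the functions $(2\alpha w(q)/L^3)^{1/2}\cos q\cdot x$
and $(2\alpha w(q)/L^3)^{1/2}\sin q\cdot x$, one pair for each $\pm q\ne0$.
With $X_j:=\int V_j\rho$ and $\nu_j:=\int V_j\nu$ we have
\begin{equation}\label{squares}
  \bH(\nu)=\dG(D_0)+\frac12\sum_j(X_j-\nu_j)^2,\qquad
  X_j=\dG(a_j\oplus a_j).
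\end{equation}
The $a_j$ are self-adjoint and traceless, and only finitely many are
nonzero. We use only \eqref{chiral} and \eqref{squares}, so $w$ may be
replaced by any nonnegative even function.

Let $\gH_\pm$ be the eigenspaces of $\beta$ with eigenvalues $\pm1$, and
let $\Theta_0$ be the normalized Slater determinant that fills
$\gH_-=\{u\oplus u\}$. For an operator $M$ on $\gH$ we write
$\Gamma(M)=\bigoplus_l\wedge^lM$ and
$$
d(M):=(\Theta_0,\Gamma(M)\Theta_0)=\det M_{--}.
$$

\begin{lemma}\label{Lcone}
  The ground state of $\bH$ in the sector $\cQ=0$ is unique. If $M$ is
  a product of operators $e^{-sD_0}$ with $s\ge0$ and
  $e^{ia}\oplus e^{ia}$ with $a=a^*$, $\tr a=0$, then $d(M)\ge0$.
\end{lemma}
\begin{proof}
  Let $e_i$ be an orthonormal basis of $\gK$ with $\mu e_i=\mu_ie_i$.
  For an operator $S$ on $\gK$ put $\Phi_S=\bigwedge_i(e_i\oplus Se_i)$.
  These vectors span the neutral sector $\wedge^n\gH$, and
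  $$
  (\Phi_S,\Phi_{S'})=\det(1+S^*S')=\tr\Gamma(S)^*\Gamma(S').
  $$
  Since $\binom{2n}n=\sum_l\binom nl^2$, the map $\Phi_S\mapsto\Gamma(S)$
  identifies the neutral sector unitarily with the Hilbert-Schmidt space
  of number conserving operators $Y$ on the Fock space of $\gK$. The
  vector $\Theta_0$ becomes a multiple of the identity.

  Write $\hat a$ for the second quantization of $a$ on that Fock space,
  and $c_i$ for the annihilator of $e_i$. By differentiating the action
  of $\Gamma(\cdot)$ on $\Phi_S$ we find that $\dG(a\oplus a')$ acts as
  $Y\mapsto(\tr a)Y+\hat a'Y-Y\hat a$. A lower left block $\mu$ generates
  $S\mapsto S+t\mu$, and so acts as $Y\mapsto\sum_i\mu_ic_i^*Yc_i$. An
  upper right block $\mu$ acts by the adjoint map. Hence
  $X_jY=[\hat a_j,Y]$ and
  \begin{equation}\label{super}
    \bH Y=GY+YG-\sum_j\hat a_jY\hat a_j
    -\sum_i\mu_i\,(c_i^*Yc_i+c_iYc_i^*)
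  \end{equation}
  with a self-adjoint $G$. By the Lie product formula, the second
  quantization of each factor of $M$ preserves the cone $Y\ge0$. This
  gives $d(M)\ge0$.

  The ground state space is spanned by self-adjoint $Y$. For such a $Y$,
  \eqref{super} shows that the energy of $|Y|$ is not larger. Thus the
  positive and negative parts of $Y$ are ground states or zero. Let
  $Y\ge0$ be a ground state and $Y\xi=0$. Then $(\xi,(\bH Y)\xi)=0$, so
  $Yc_i\xi=Yc_i^*\xi=0$ for all $i$. The kernel of $Y$ is therefore
  invariant under an irreducible algebra, and is trivial. It follows
  that every self-adjoint ground state is definite, and no two of them
  can be orthogonal.
\end{proof}

\begin{lemma}\label{Lgrow}
  Let $v=v^*$ act on $\gK$ and let $m':=m_0-\|v\|>0$. Let $M$ be a
  product of unitaries $e^{ia}\oplus e^{ia}$ and operators
  $e^{-s(D_0-v\oplus v)}$, where the numbers $s\ge0$ add up to $t$.
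  Then $d(M)\ne0$ and, with $C_n$ depending only on $n$,
  \begin{equation}\label{grow}
    \big\|\Gamma(M)\,e^{m't|\cQ|}\big\|\le C_n\,|d(M)| .
  \end{equation}
\end{lemma}
\begin{proof}
  Follow a vector $u$ through the factors of $M$ and put
  $b=(u,\beta u)$. The unitaries leave $b$ unchanged. Between them,
  since $\{D_0,\beta\}=2\,\mu\oplus\mu$,
  \begin{equation}\label{krein}
    b'\le-2m'|u|^2\le2m'b .
  \end{equation}
  Hence $|Mu|\ge|M_{--}u|\ge e^{m't}|u|$ on $\gH_-$. Running backwards,
  we get $|M^{-1}u|\ge e^{m't}|u|$ on $\gH_+$. So $M$ has $n$ singular
  values $\ge e^{m't}$ and $n$ singular values $\le e^{-m't}$. This gives
  $\|\wedge^{n+Q}M\|\le e^{-m't|Q|}\|\wedge^nM\|$.

  For a contraction $R:\gH_-\to\gH_+$ put $\Theta_R=\bigwedge_i(f_i+Rf_i)$,
  where the $f_i$ are an orthonormal basis of $\gH_-$. Then
  $(\Theta_0,\Theta_R)=1$ and $\|\Theta_R\|\le2^{n/2}$. By \eqref{krein},
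  $M$ maps graphs of contractions to graphs of contractions. So does
  $M^*$, which is a product of the same kind. Thus
  $\Gamma(M^*)\Theta_0=\overline{d(M)}\,\Theta_{R''}$ and
  $\Gamma(M)\Theta_R=d(M)\,(\Theta_{R''},\Theta_R)\,\Theta_{R'}$ for
  some contractions $R',R''$. The last vector has norm at most
  $2^{3n/2}|d(M)|$. Since the $\Theta_R$ span $\wedge^n\gH$,
  \eqref{grow} follows.
\end{proof}

\begin{theorem}\label{T1}
  For each of the three cutoffs and all $\alpha\ge0$, $m_0>0$, $\Lambda$
  and $L$, the Hamiltonian $\bH$ has a unique ground state $\Omega$, it
  is neutral, and
  $$
  \bH(\nu)\ge E_0+m_0|\cQ|\qquad\text{for all }\nu .
  $$
  In particular $m\ge m_0$. Moreover,
  \begin{equation}\label{upper}
    E(Q,\nu)\le E(Q,0)+\frac\alpha2\cD(\nu,\nu),
  \end{equation}
  so that $0\le Z(\nu)\le1$.
\end{theorem}
\begin{proof}
  We apply the Lie product formula to \eqref{squares} and write
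  $e^{-\epsilon(X_j-\nu_j)^2/2}$ as the average of
  $e^{-i\sqrt\epsilon\,\xi(X_j-\nu_j)}$ over a standard Gaussian $\xi$.
  This represents $e^{-t\bH(\nu)}$ as a limit of averages
  $\mathbf E\,[e^{i\vartheta}\Gamma(M)]$. Here $M$ is as in Lemma
  \ref{Lcone} and does not depend on $\nu$, while $\vartheta$ is real and
  vanishes for $\nu=0$. The two lemmas give
  $$
  \big\|e^{-t(\bH(\nu)-m_0|\cQ|)}\big\|\le C_n\lim\mathbf E\,d(M)
  =C_n(\Theta_0,e^{-t\bH}\Theta_0)\le C_ne^{-tE_0}.
  $$
  Letting $t\to\infty$ proves the inequality. All ground states of
  $\bH$ are therefore neutral, and Lemma \ref{Lcone} gives uniqueness.
  For \eqref{upper} we use a ground state of $\bH$ in the sector $Q$ that
  has definite momentum. In it $\hat\rho(q)$ has mean zero for $q\ne0$.
\end{proof}

We write $\|\Phi\|_{\bH}:=\|(\bH-E_0)^{1/2}\Phi\|$.

\begin{corollary}\label{Cgauss}
  For all vectors $\Phi$ and complex numbers $z_j$,
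  $$
  \Big|\Big(\Phi,\sum_jz_jX_j\Omega\Big)\Big|
  \le\Big(\sum_j|z_j|^2\Big)^{1/2}\|\Phi\|_{\bH}.
  $$
\end{corollary}
\begin{proof}
  For real $z_j$ and $X=\sum z_jX_j$, Theorem \ref{T1} says that
  $\bH-tX+t^2|z|^2/2\ge E_0$ for all real $t$. By second order
  perturbation theory, $X\Omega\perp\Omega$ and
  $(X\Omega,(\bH-E_0)^{-1}X\Omega)\le|z|^2/2$. Now apply the Schwarz
  inequality to the real and imaginary parts of $z$ separately.
\end{proof}

\section{The Thermodynamic Limit of the Vacuum\label{S3}}

In this and the next two sections the cutoff is smooth. The Hamiltonian
with parameters $(L,\Lambda,m_0,\nu)$ is unitarily equivalent to
$\Lambda$ times the one with parameters
\begin{equation}\label{scale}
  \big(\Lambda L,\ 1,\ m_0/\Lambda,\ \Lambda^{-3}\nu(\cdot/\Lambda)\big).
\end{equation}
Removing the cutoff is thus a thermodynamic limit, and we set
$\Lambda=1$. Constants $C$ are independent of $L\ge1$ and uniform for
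bounded $\alpha$ and $m_0$.

Let $\cS$ be the space of spinors $f$ on $\rz^3$ for which $\hat f$ is
smooth and vanishes for $|p|\ge1$, and let $\psi^*(f),\psi(f)$ be the
creation and annihilation operators. Let $\gP$ be the $*$-algebra
generated by $1$ and the $\psi^*(f)\psi(g)$ with $f,g\in\cS$, and let
$\gA$ be its norm closure. The translate of $a$ by $x$ is $a(x)$. Note
that $\rho(0)\in\gP$. We identify states on $\gA$ with states of the
whole CAR algebra that are invariant under
$\psi\mapsto e^{i\vartheta}\psi$.

An expression $a\in\gP$ also defines an operator on each torus, through
$\psi^*(f)=L^{-3/2}\sum_p\Psi_p^*\hat f(p)$. The commutator $[\bT,a]$ is
again such an expression. The elements of $\cS$ are Schwartz functions,
so for $a,b,c\in\gP$ and every $N$, with the distance of the torus,
\begin{equation}\label{local}
  \begin{split}
  \|[a(x),b(y)]\|&\le C(1+|x-y|)^{-N},\\
  \|[a(x),[b(y),c(z)]]\|&\le C(1+|x-y|+|y-z|)^{-N}.
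  \end{split}
\end{equation}

Let $\cI$ be the set of translation invariant states on $\gA$. Since the
translations are asymptotically abelian, $\cI$ is a metrizable Choquet
simplex \cite[Section 4.3]{BR}. This means that its real linear span is
a vector lattice, and that each $\omega\in\cI$ is the barycenter of a
unique probability measure $P_\omega$ on the ergodic states. A state
$\omega\in\cI$ has a one-particle density matrix $0\le\gamma(p)\le1$. It
assigns to each $a$ a positive measure $\sigma_a$ through
$\omega(a(x)^*a)=\int e^{iq\cdot x}d\sigma_a(q)$. By the mean ergodic
theorem,
\begin{equation}\label{atom}
  \sigma_a(\{0\})=\int|\omega'(a)|^2\,dP_\omega(\omega')\qquad(a\in\gA).
\end{equation}
The energy per unit volume, which also makes sense for $m_0=0$, is
\begin{equation}\label{density}
  \cE(\omega):=\int_{|p|<1}\tr D_0(p)\gamma(p)\frac{dp}{(2\pi)^3}
  +\frac\alpha2\int_{q\ne0}w(q)\,d\sigma_\rho(q).
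\end{equation}

We must first show that the tail of the Coulomb potential carries little
energy. Let $\theta$ be smooth, radial and nonincreasing, with $\theta=1$
for $|q|\le1/2$ and $\theta=0$ for $|q|\ge1$. For $0<\kappa<1$ put
$$
w_\kappa(q):=(1-\theta(q/\kappa))\,\theta(q/4)\,w(q).
$$
The factor $\theta(q/4)$ has no effect, because $\rho$ contains only
momenta $|q|\le2$. The inverse Fourier transforms $W_\kappa$ are Schwartz
functions, bounded uniformly in $\kappa$. Replacing $w$ by $w_\kappa$
defines $\bH^\kappa$, $E_0^\kappa$ and $\cE_\kappa$. Each $\cE_\kappa$ is
affine and weak-$*$ continuous on $\cI$, and $\cE_\kappa\uparrow\cE$ as
$\kappa\downarrow0$.

\begin{lemma}\label{Ltail}
  $0\le E_0-E_0^\kappa\le C\kappa^{1/2}L^3$.
\end{lemma}
\begin{proof}
  The first inequality is clear. For $0<g\le1$ replace $w$ by
  $w_g=w_\kappa+g(w-w_\kappa)$, so that $gw\le w_g\le w$. In this proof
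  $\bH$, $\Omega$, $V_j$ and $X_j$ refer to $w_g$, the ground state energy
  is $E(g)$, and only modes with $|q|<2$ are kept. Then
  $|\sum_jV_j(x)V_j(y)|\le C$.

  Let $N$ be the maximum of $\|b\Omega\|_{\bH}$ over all
  $b=\Psi^*_\sigma(y)\Psi_{\sigma'}(y')$, where $\sigma,\sigma'$ are
  spinor indices. We claim that $N\le C$. With
  $\varphi(x)=\sum_jV_j(x)X_j$ we have
  \begin{multline*}
    [b^*,[\bH,b]]=[b^*,[\bT,b]]
    +\frac12\int\big\{\varphi(x),[b^*,[\rho(x),b]]\big\}\,dx\\
    +\frac12\iint\sum_jV_j(x)V_j(x')\big\{[b^*,\rho(x)],[\rho(x'),b]\big\}\,dx\,dx'.
  \end{multline*}
  The vacuum expectation of the left side is
  $\|b\Omega\|_{\bH}^2+\|b^*\Omega\|_{\bH}^2$. The anticommutator of
  $\Psi(x)$ and $\Psi^*(y)$ is a rapidly decaying function of $x-y$. Hence
  the first and third terms on the right have norm at most $C$.
  Moreover, $[b^*,[\rho(x),b]]$ is a linear combination of operators of
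  the same type as $b$, with coefficients whose absolute values have
  $x$-integral at most $C$. By Corollary \ref{Cgauss} the second term has
  expectation at most $CN$. Thus $N^2\le C+CN$, which proves the claim.
  By Plancherel's formula,
  $$
  \sum_q\|\hat\rho(q)\Omega\|_{\bH}^2
  =L^3\int\|\rho(x)\Omega\|_{\bH}^2\,dx\le CL^6 .
  $$

  Corollary \ref{Cgauss} with $\Phi=\hat\rho(q)\Omega$ gives
  $\|\hat\rho(q)\Omega\|^2\le(g\alpha w(q)L^{-3})^{-1/2}
  \|\hat\rho(q)\Omega\|_{\bH}$. Since $L^{-3}\sum_{0<|q|<\kappa}w(q)\le C\kappa$,
  $$
  E'(g)\le\frac\alpha{2L^3}\sum_{0<|q|<\kappa}w(q)\|\hat\rho(q)\Omega\|^2
  \le Cg^{-1/2}\kappa^{1/2}L^3 .
  $$
  Integration over $g$ finishes the proof.
\end{proof}

Given states on tori with $L\to\infty$, we average each over the
translations. Along a subsequence the expectations of all $a\in\gP$
converge and define an element of $\cI$, which we call a \emph{limit
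state}. Let $\cK$ be the set of minimizers of $\cE$ on $\cI$. It is a
nonempty compact face of $\cI$. By monotone convergence
$\cE(\omega)=\int\cE\,dP_\omega$, so $P_\omega$ is carried by $\cK$ when
$\omega\in\cK$.

\begin{lemma}\label{Llimit}
  Let $L\to\infty$, and let the coupling and the bare mass converge to
  $\alpha\ge0$ and $m_0\ge0$. Then $E_0/L^3\to\min\cE$. Every limit state
  of a sequence with $\langle\bH\rangle\le E_0+o(L^3)$ belongs to $\cK$.
\end{lemma}
\begin{proof}
  If torus states have the limit state $\omega$, then
  $L^{-3}\langle\bH^\kappa\rangle\to\cE_\kappa(\omega)$. For the interaction
  this holds because $W_\kappa$ is a Schwartz function. For the kinetic
  energy one approximates the indicator of the unit ball by smooth
  functions, using $0\le\gamma\le1$. Since $\bH\ge\bH^\kappa$, it follows
  that $\cE(\omega)\le\liminf L^{-3}\langle\bH\rangle$.

  Conversely, every $\omega\in\cI$ is a limit state. Extend it to the CAR
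  algebra of $L^2(\rz^3;\cz^4)$ by leaving the momenta $|p|\ge1$ empty.
  Restrict it to a cube of side $L$, regard the cube as a torus, and
  restrict again to $\gH$. For $x$ far from the faces, the periodization
  of $f(\cdot-x)$ on the cube is close in $L^2(\rz^3)$ to $f(\cdot-x)$, so
  these states have the limit $\omega$. Lemma \ref{Ltail} now gives
  $$
  \limsup E_0/L^3\le\cE_\kappa(\omega)+C\kappa^{1/2}
  \le\cE(\omega)+C\kappa^{1/2}
  $$
  for every $\kappa$. Both assertions follow.
\end{proof}

\section{Correlations in the Vacuum\label{S4}}

A constant potential couples to $\int\rho=\dG(\chi^2)$, and this is not
the conserved charge. It generates automorphisms $\tau_s$, which commute
with the translations and preserve $\gP$:
\begin{equation}\label{flow}
  \tau_s\psi^*(f):=\psi^*(e^{is\chi^2(p)}f),\qquad
  \delta a:=\frac d{ds}\tau_sa\Big|_{s=0}=i\int[\rho(x),a]\,dx .
\end{equation}
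Every quasi-free state in $\cI$ is $\tau$-invariant, and this includes
the dressed vacuum of \cite{LS}. We will show that no state in $\cK$ is.

Put $\mathcal G:=\{p\,|\,\nabla\chi^2(p)\ne0\}$. With $\psi_i=\psi(f_i)$, the
truncated four-point function is
$$
\omega^T(\psi_1^*\psi_2^*\psi_3\psi_4):=
\omega(\psi_1^*\psi_2^*\psi_3\psi_4)
-\omega(\psi_1^*\psi_4)\omega(\psi_2^*\psi_3)
+\omega(\psi_1^*\psi_3)\omega(\psi_2^*\psi_4).
$$

\begin{lemma}\label{Lwick}
  Let $\omega\in\cI$ be $\tau$-invariant, and assume that
  $P_\omega$-almost all $\omega'$ have the same density matrix $\gamma$.
  Then $\omega^T(\psi_1^*\psi_2^*\psi_3\psi_4)=0$ whenever one of the
  $\hat f_i$ vanishes outside $\mathcal G$.
\end{lemma}
\begin{proof}
  By antisymmetry, conjugation, linearity and continuity we may assume
  that $f_2,f_3,f_4\in\cS$ and $f_1=ue$, where $e\in\cz^4$ and
  $\hat u\in C_c^\infty(\mathcal G)$ is scalar. The quantity in question is
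  $\omega(\psi_1^*\eta)$ with
  $$
  \eta:=\psi_2^*\psi_3\psi_4-\omega(\psi_2^*\psi_3)\psi_4
  +\omega(\psi_2^*\psi_4)\psi_3 .
  $$
  Choose $h\in\cS$ with $\hat h=e$ on the support of $\hat u$, and put
  $u_s=e^{is\chi^2}u$. The invariance of $\omega$ gives, for every $s$,
  $$
  \omega(\psi_1^*\eta)=\omega(\psi^*(h)A_s),\qquad
  A_s:=\int u_s(x)\,(\tau_s\eta)(-x)\,dx .
  $$
  We average over $s\in[0,S]$ and use the Schwarz inequality and
  $A^*A\le\{A^*,A\}$. This yields
  $|\omega(\psi_1^*\eta)|^2\le\|h\|^2S^{-2}\int_0^S\int_0^SF(s'-s)\,ds\,ds'$,
  where
  \begin{align*}
    F(t)&:=\omega(\{A_s^*,A_{s+t}\})
    =\int U_t(z)\,\omega(\{\eta(z)^*,\tau_t\eta\})\,dz,\\
    U_t(z)&:=(2\pi)^{-3}\int|\hat u(p)|^2e^{it\chi^2(p)+ip\cdot z}\,dp .
  \end{align*}
  It suffices to show that $F$ is bounded and tends to zero as
  $|t|\to\infty$.

  Put $b_2=\psi_3\psi_4$, $b_3=\psi_2^*\psi_4-\omega(\psi_2^*\psi_4)$ and
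  $b_4=\psi_2^*\psi_3-\omega(\psi_2^*\psi_3)$. Let $K_{ij}(z)$ be the
  anticommutator of the field with index $i$ in $\eta(z)^*$ and the
  field with index $j$ in $\tau_t\eta$. Expanding by the CAR, we get, in
  norm,
  \begin{equation}\label{anti}
    \{\eta(z)^*,\tau_t\eta\}=\sum_{i,j=2}^4\pm K_{ij}(z)\,b_i(z)^*\,\tau_tb_j
    +O\Big(\sum_{i,j}|K_{ij}(z)|^2\Big).
  \end{equation}
  Here
  \begin{align*}
    K_{22}(z)&=(2\pi)^{-3}\int|\hat f_2|^2e^{it\chi^2(p)+ip\cdot z}\,dp,\\
    K_{ij}(z)&=(2\pi)^{-3}\int\hat f_j^*\hat f_i\,e^{-it\chi^2(p)-ip\cdot z}\,dp
    \qquad(i,j\in\{3,4\}),
  \end{align*}
  and the other $K_{ij}$ vanish. Their $L^2$ norms do not depend on $t$.

  The error term in \eqref{anti} contributes at most $C\sup_z|U_t(z)|$ to
  $F$. This is bounded and is $O(1/|t|)$. Indeed, for $|z|\le c|t|$ with
  $c$ small, the phase has gradient at least $c|t|$ on the support of
  $\hat u$. For $|z|\ge c|t|$ the integral over each sphere $|p|=r$ is
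  $O(1/|z|)$, because $\chi$ is radial and $0\notin\mathcal G$.

  By the Schwarz inequality, the term $(i,j)$ contributes at most
  \begin{equation}\label{term}
    C\Big(\int\Big|\int U_t(z)K_{ij}(z)e^{iq\cdot z}dz\Big|^2
    d\sigma_{b_i}(q)\Big)^{1/2}.
  \end{equation}
  The inner integral is bounded uniformly in $t$ and $q$. It has the form
  $\int g_q(p)e^{it\phi_q(p)}dp$ with $g_q\in C_c^\infty(\mathcal G)$ and
  $\phi_q(p)=\chi^2(p)\pm\chi^2(p+q)$, where the plus sign belongs to
  $i=j=2$. On $\mathcal G$ the vector $\nabla\chi^2(p)$ is a nonzero multiple of
  $p$, while $\nabla\chi^2(p+q)$ is a multiple of $p+q$. For $q\ne0$,
  therefore, $\nabla\phi_q$ can vanish only on the line $\rz q$. For $q=0$
  and the plus sign it does not vanish at all. In these cases the image
  of $g_q\,dp$ under $\phi_q$ is absolutely continuous, and the integral
  tends to zero by the Riemann-Lebesgue lemma. There remains $q=0$ with
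  $i\in\{3,4\}$. But then $\sigma_{b_i}(\{0\})=0$ by \eqref{atom} and the
  hypothesis. By dominated convergence \eqref{term} tends to zero.
\end{proof}

\begin{lemma}\label{Lnone}
  If $\alpha>0$ and $m_0\ge0$, then no state in $\cK$ is $\tau$-invariant.
\end{lemma}
\begin{proof}
  Otherwise let $\omega$ be an extreme point of the compact convex set of
  $\tau$-invariant states in $\cK$. By uniqueness $P_\omega$ is
  $\tau$-invariant, and $\tau_s$ does not change density matrices. If the
  density matrix were not $P_\omega$-almost surely constant, conditioning
  on it would split $\omega$ into two different $\tau$-invariant states
  in $\cK$. So Lemma \ref{Lwick} applies. We will lower the energy by
  correlating some modes at which $\chi$ is small.

  The energy splits as $\cE=\cE^{\rm HF}(\gamma)+\cE^{\rm c}(\omega)$, where
  \begin{align*}
    \cE^{\rm HF}(\gamma)&=\int\tr D_0\gamma\frac{dp}{(2\pi)^3}
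    +\frac\alpha2\iint w(p-q)\chi^2(p)\chi^2(q)
    \tr\gamma(p)(1-\gamma(q))\frac{dp\,dq}{(2\pi)^6},\\
    \cE^{\rm c}(\omega)&=\lim_{\kappa\to0}\frac\alpha2\sum_{\sigma,\sigma'}\int W_\kappa(x)\,
    \omega^T\big(\Psi_\sigma^*(x)\Psi_{\sigma'}^*(0)\Psi_{\sigma'}(0)\Psi_\sigma(x)\big)\,dx .
  \end{align*}
  There is no direct term, since $w_\kappa(0)=0$. Let $U\subset\mathcal G$ be
  measurable. Let $\omega_U$ be any translation invariant state of the
  modes with momenta in $U$, and let $\tilde\omega$ be its product with
  the restriction of $\omega$ to the other modes. Truncated functions add
  under products. By Lemma \ref{Lwick} and minimality,
  \begin{equation}\label{compare}
    0\le\cE(\tilde\omega)-\cE(\omega)
    =\cE^{\rm HF}(\tilde\gamma)-\cE^{\rm HF}(\gamma)+\cE^{\rm c}(\omega_U).
  \end{equation}

  First take $\omega_U$ quasi-free. The first variation of
  \eqref{compare} shows that, for almost all $p\in\mathcal G$, $\gamma(p)$
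  minimizes $\tr A(p)\gamma$ over $0\le\gamma\le1$, where
  $$
  A(p)=D_0(p)+\frac\alpha{4\pi^2}\chi^2(p)
  \int\frac{\chi^2(q)(1-2\gamma(q))}{|p-q|^2}\,dq .
  $$
  This is the dressed Dirac operator of \cite{LS}, and
  $\|A(p)-D_0(p)\|\le\alpha\chi^2(p)/\pi$. There are spheres $|p|=r$ in
  $\mathcal G$ on which $\chi$ is positive and as small as we please, and their
  radii stay away from zero. Near such a sphere, $\gamma(p)$ is therefore
  the negative spectral projection of $A(p)$. It is as close as we please
  to $P_-(p)$, where $P_\pm(p)$ are the spectral projections of $D_0(p)$.

  On the sphere take $p_1=-p_2=(r,0,0)$ and $p_3=-p_4=(0,r,0)$. Choose unit
  spinors $u_1\in\ran P_+(p_1)$ and $u_4\in\ran P_-(p_4)$ with
  $u_4\perp u_1$. Let $u_3$ and $u_2$ be the normalizations of
  $P_-(p_3)u_1$ and $P_+(p_2)u_4$. Both of these vectors have squared
  length $r^2/2(r^2+m_0^2)$, so
  \begin{equation}\label{amplitude}
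    w(p_1-p_3)(u_3,u_1)(u_4,u_2)-w(p_1-p_4)(u_4,u_1)(u_3,u_2)
    =\frac\pi{r^2+m_0^2}.
  \end{equation}
  Let $U_i$ be the cube of side $l$ centered at $p_i$, and let
  $U=\bigcup U_i$. For $p\in U_i$ let $e_i(p)$ be the normalization of
  $(1-\gamma(p))u_i$ if $i=1,2$, and of $\gamma(p)u_i$ if $i=3,4$. We
  choose first $\chi(r)$ and then $l$ small. Then the cubes are disjoint
  and lie in $\mathcal G$, and the left side of \eqref{amplitude} keeps a positive
  real part when $p_i,u_i$ are replaced by $k_i\in U_i$ and $e_i(k_i)$.

  Let $g_i$ be normalized with $\hat g_i$ a positive multiple of
  $1_{U_i}e_i$. The translates $g_i(\cdot-y)$, $y\in(2\pi/l)\zz^3$, form an
  orthonormal basis of the range of the multiplier
  $1_{U_i}e_ie_i^*$. For each $y$ we put these four modes in the state
  $$
  \cos\lambda\,|0,0,1,1\rangle+e^{i\vartheta}\sin\lambda\,|1,1,0,0\rangle ,
  $$
  written in occupation numbers. The remaining modes in $U$ are left in
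  the quasi-free state given by $\gamma$. The product state is periodic.
  Its density matrix is translation invariant and equals
  $\gamma+\sin^2\lambda\sum_i\pm1_{U_i}e_ie_i^*$. Let $\omega_U$ be its
  average over a period cell. Then the Hartree-Fock terms in
  \eqref{compare} differ by $O(\lambda^2)$.

  The truncated function of the product state is a sum over $y$. To first
  order in $\lambda$ each summand contains only the transition between
  the two occupation vectors. Since the $W_\kappa$ are uniformly bounded,
  $$
  \cE^{\rm c}(\omega_U)=\alpha\lambda\Re(e^{i\vartheta}J)+O(\lambda^2).
  $$
  Here $J$ is a nonzero real multiple of the integral of the perturbed
  expression \eqref{amplitude} over $k_i\in U_i$, $k_1+k_2=k_3+k_4$, with the
  positive weight $\prod_i\chi(k_i)$. Thus $J\ne0$. A suitable $\vartheta$
  and a small $\lambda$ now contradict \eqref{compare}.
\end{proof}

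The dual form of this lemma provides a local observable that is
conjugate to $\int\rho$ in all vacua at once. It spares us the question
whether the infinite volume vacuum is unique.

\begin{corollary}\label{Cconj}
  If $\alpha>0$, $m_0\ge0$ and $\epsilon>0$, there is a self-adjoint
  $a\in\gP$ such that $|\omega(\delta a)-1|\le\epsilon$ for all
  $\omega\in\cK$.
\end{corollary}
\begin{proof}
  Otherwise the Hahn-Banach theorem in $C(\cK)$ gives a signed measure on
  $\cK$ of total mass one that annihilates all functions
  $\omega\mapsto\omega(\delta a)$. Its barycenter has the form
  $\phi=s_+\omega_+-s_-\omega_-$ with $s_\pm\ge0$ and $\omega_\pm\in\cK$. We
  have $\phi(1)=1$ and $\phi\circ\delta=0$ on $\gP$, so $\phi$ is
  $\tau$-invariant. The $\tau_s$ act as order automorphisms of the vector
  lattice spanned by $\cI$. Hence the positive part $\phi\vee0$ is
  $\tau$-invariant as well. It is nonzero and dominated by $s_+\omega_+$.
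  Since $\cK$ is a face, its normalization lies in $\cK$. This
  contradicts Lemma \ref{Lnone}.
\end{proof}

\section{Vanishing of the Renormalized Charge\label{S5}}

We state the result in the original units.

\begin{theorem}\label{T2}
  Fix a smooth cutoff profile $\chi$, the side $L$, an integer $Q$, and a
  real density $\nu$ with $\cD(\nu,\nu)<\infty$. Let $\Lambda\to\infty$, and
  let $\alpha\ge0$ and $m_0>0$ depend on $\Lambda$ in any way such that
  $\alpha$, $m_0/\Lambda$ and $E(Q,0)-E_0$ stay bounded. Then
  $$
  E(Q,\nu)-E(Q,0)\to0 .
  $$
\end{theorem}

By Theorem \ref{T1}, the condition on $E(Q,0)-E_0$ is empty if $Q=0$, and
it implies the condition on $m_0$ if $Q\ne0$.

\begin{proof}
  For $j\in\zz$ put $F(j)=E(Q,j\nu)-E_0$. By Theorem \ref{T1} each $F(j)$
  is nonnegative and bounded as $\Lambda\to\infty$. It suffices to
  consider sequences along which $\alpha$, $m_0/\Lambda$ and all $F(j)$
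  converge. We claim that
  \begin{equation}\label{concave}
    \lim\big(F(j+1)+F(j-1)-2F(j)\big)\le0\qquad\text{for all }j .
  \end{equation}
  A nonnegative concave function on $\zz$ is constant, so the theorem
  follows from \eqref{concave}.

  We rescale by \eqref{scale} and keep the letters $L$ and $\nu$ for the
  new quantities. Now $L\to\infty$, and we must bound the second
  difference from above by $o(1/L)$. Put $\nu_0=j\nu$, and let $\Phi$ be a
  normalized ground state of $\bH(\nu_0)$ in the sector $Q$. For operator
  valued functions on the torus we write
  $\langle f,g\rangle_\cD=(\Phi,\cD(f,g)\Phi)$. Since $w\le CL^2$ at nonzero
  momenta,
  \begin{equation}\label{crude}
    \|f\|_\cD^2\le CL^5\sup_x\|f(x)\|^2 .
  \end{equation}

  The trial state $\Phi$ itself bounds the second difference by
  $\alpha\cD(\nu,\nu)\le C\alpha/L$. We may therefore assume that $\alpha$
  has a positive limit. We have $E(Q,\nu_0)\le E_0+O(1/L)$, and
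  $E_0\le0$, because $\bH$ annihilates the state with all modes empty.
  Since $\|\bT\|\le CL^3$, this gives
  \begin{equation}\label{apriori}
    \|\rho-\nu_0\|_\cD^2\le CL^3,\qquad(\Phi,\bH\Phi)\le E_0+O(L).
  \end{equation}
  By Lemma \ref{Llimit} we may assume that the $\Phi$ have a limit state
  $\omega\in\cK$.

  Given $\epsilon_1>0$, split $\nu=\nu'+\nu''$, where $\nu'$ is the
  rescaling of a fixed real trigonometric polynomial and
  $\cD(\nu'',\nu'')\le\epsilon_1^2/L$. Then $|\nu'|\le CL^{-3}$ and
  $|\nabla\nu'|\le CL^{-4}$. Given $\epsilon>0$, take $a$ from Corollary
  \ref{Cconj} for the limiting parameters, and put
  $$
  B:=\int\nu'(y)\,a(y)\,dy,\qquad \rho_1(x):=i[\rho(x),B].
  $$
  The operator $B$ is self-adjoint and commutes with $\cQ$. By Taylor's
  formula and \eqref{local},
  $$
  e^{-iB}\bT e^{iB}=\bT+i[\bT,B]+O(L^{-3}),\qquad
  e^{-iB}\rho\,e^{iB}=\rho+\rho_1+\rho_2
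  $$
  with $\|\rho_2(x)\|\le CL^{-6}$. By \eqref{crude} and \eqref{apriori} we have
  $\|\rho_2\|_\cD^2=O(L^{-7})$ and
  $\langle\rho-\nu_0,\rho_2\rangle_\cD=O(L^{-2})$. Since $\Phi$ is an
  eigenvector,
  $$
  (\Phi,i[\bT,B]\Phi)+\alpha\Re\langle\rho-\nu_0,\rho_1\rangle_\cD
  =(\Phi,i[\bH(\nu_0),B]\Phi)=0 .
  $$
  The trial state $e^{iB}\Phi$ therefore gives
  \begin{multline*}
  E(Q,\nu_0+\nu)\le E(Q,\nu_0)-\alpha\Re\langle\rho-\nu_0,\nu\rangle_\cD\\
  +\frac\alpha2\|\rho_1-\nu+\rho_2\|_\cD^2+O(L^{-2}).
  \end{multline*}
  We add the same inequality for $-\nu$ and $-B$. The linear terms cancel,
  and the second difference is at most
  \begin{equation}\label{second}
    2\alpha\|\rho_1-\nu\|_\cD^2+O(L^{-2}).
  \end{equation}

  It remains to see that the induced charge $\rho_1$ is close to $\nu$. Put
  $c(x)=i\int[\rho(x),a(y)]\,dy-1$. By \eqref{local},
  $\|\rho_1(x)-\nu'(x)-\nu'(x)c(x)\|\le CL^{-4}$, so \eqref{crude} gives
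  \begin{equation}\label{residual}
    \|\rho_1-\nu\|_\cD\le\|\nu'c\|_\cD+\epsilon_1L^{-1/2}+O(L^{-3/2}).
  \end{equation}
  The measures $\sigma^L=\sum_qL^{-6}\|\hat c(q)\Phi\|^2\delta_q$ have
  bounded mass. Their Fourier transforms converge pointwise, by
  \eqref{local}. So they converge weakly to the measure $\sigma_c$ that
  $\omega$ assigns to the corresponding element $c\in\gA$. In every
  $\omega'\in\cI$ we have $\omega'(c)=\omega'(\delta a)-1$. As $P_\omega$ is
  carried by $\cK$, \eqref{atom} shows that $\sigma_c(\{0\})\le\epsilon^2$.

  The function $\nu'$ has a fixed number of nonzero Fourier coefficients.
  They do not depend on $L$ and sit at momenta $k=O(1/L)$. Hence, for
  each $\eta>0$ and large $L$,
  \begin{align*}
  \|\nu'c\|_\cD^2&\le C'L^{-3}\sum_k\sum_{q\ne0}w(q)\,\sigma^L(\{q-k\})\\
  &\le C'L^{-1}\sigma^L(\{|q|\le\eta\})+O(\eta^{-2}L^{-3}),
  \end{align*}
  where $C'$ depends on $\nu'$ but not on $a$. Letting $L\to\infty$ and then
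  $\eta\to0$, we get $\limsup L\|\nu'c\|_\cD^2\le C'\epsilon^2$. We insert this
  into \eqref{residual} and \eqref{second}, and let first $\epsilon$ and
  then $\epsilon_1$ tend to zero. This proves \eqref{concave}.
\end{proof}

The choice $Q=0$ with $m_0$ proportional to $\Lambda$ shows, by
\eqref{scale}, that the cutoff need not be removed for the effect to
appear.

\begin{corollary}\label{Cmacro}
  Fix a smooth cutoff, $\Lambda$, $m_0>0$ and $\alpha>0$. Let $\nu$ be a
  density on the unit torus with $0<\cD(\nu,\nu)<\infty$, and let
  $\nu_L=L^{-3}\nu(\cdot/L)$. Then $Z(\nu_L)\to0$ as $L\to\infty$.
\end{corollary}

\section{The Renormalized Charge for the Lattice Cutoff\label{S6}}

On the lattice the $a_j$ in \eqref{squares} are multiplication operators,
so they commute with every potential. This changes the outcome. In the
lemma and the proofs we take $\Lambda=1$ and put $\lambda=1/m_0\ge1$. We
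write $\|\nabla v\|^2$ for the sum of $|v(x)-v(y)|^2$ over nearest
neighbors.

\begin{lemma}\label{Lric}
  Let $v$ be a real function on the lattice with mean zero and
  $|v|\le m_0/2$. Let $M_z$ be a product as in Lemma \ref{Lgrow}, with $zv$
  in place of $v$ and with traceless multiplication operators $a$. Then,
  with a universal constant $C_1$,
  $$
  |d(M_1)|\le d(M_0)\exp\big(C_1\lambda^8\,t\,\|\nabla v\|^2\big).
  $$
\end{lemma}
\begin{proof}
  The function $d(M_z)$ is entire. By Lemma \ref{Lcone} and the Lie
  product formula it is real for imaginary $z$, and $d(M_0)>0$. So
  $f(z)=\log|d(M_z)|$, as a function of real $z$, has $f'(0)=0$. It
  suffices to show that $|f''(z)|\le C\lambda^8t\|\nabla v\|^2$ for
  $0\le z\le1$.

  With respect to $\gH_+\oplus\gH_-$ we have
  $D_0=\left(\begin{smallmatrix}\mu&k\\k&-\mu\end{smallmatrix}\right)$.
  The image of $\gH_-$ after the time $s$ is the graph of a contraction
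  $R(s)=R_z(s)$, with $R(0)=0$. At a unitary factor $R$ jumps to
  $e^{ia}Re^{-ia}$. In between,
  \begin{equation}\label{riccati}
    R'=-k-(\mu-zv)R-R(\mu+zv)+RkR ,
  \end{equation}
  and the component in $\gH_-$ of a vector in the graph obeys
  $\xi'=(\mu+zv-kR)\xi$. Hence
  \begin{equation}\label{logdet}
    f(z)=t\tr\mu-\Re\int_0^t\tr kR_z(s)\,ds .
  \end{equation}

  Testing \eqref{riccati} between top singular vectors of $R$ shows that
  the right derivative of $\|R\|$ is at most $-m_0\|R\|+\|k\|(1-\|R\|^2)$.
  Therefore $1-\|R\|^2\ge cm_0$ at all times. The linearization of
  \eqref{riccati} is
  \begin{equation}\label{linear}
    Y'=-(\mu-zv-Rk)Y-Y(\mu+zv-kR),
  \end{equation}
  with the same jumps. Over a time $\Delta$ it acts as
  $Y\mapsto N_1YN_2$, where $N_2^{-1}$ is the propagator of $\xi$. By
  \eqref{krein}, $|\xi|^2-|R\xi|^2$ grows at least by the factor
  $e^{m_0\Delta}$. Thus $\|N_2\|\le C\lambda^{1/2}e^{-m_0\Delta/2}$. Since
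  $R_z^*=R_{-z}$, the operator $N_1^*$ is the $N_2$ that belongs to $-z$,
  and it obeys the same bound. So the evolution \eqref{linear} has norm
  at most $C\lambda e^{-\Delta/\lambda}$ in every Schatten norm.

  Fix $s_0\le t$, write $\sigma=s_0-s$, and consider
  $e^{\epsilon\sigma v}R_{z+\epsilon}(s)e^{-\epsilon\sigma v}$ for
  $0\le s\le s_0$. It solves \eqref{riccati} with the parameter $z$, but
  with $k$ and $\mu$ conjugated by $e^{\epsilon\sigma v}$. Its jumps are
  unchanged, because $v$ commutes with each $a$. Its first and second
  derivatives $Y_1,Y_2$ at $\epsilon=0$ vanish at $s=0$ and solve
  \eqref{linear} with source terms. Since $k$ and $\mu$ connect only
  nearest neighbors,
  $$
  \|[v,k]\|_2\le C\|\nabla v\|,\qquad\|[v,[v,k]]\|_1\le C\|\nabla v\|^2,
  $$
  and likewise for $\mu$. The source for $Y_1$ has Hilbert-Schmidt norm at
  most $C\sigma\|\nabla v\|$. Hence
  $\|Y_1(s)\|_2\le C\lambda^2(\sigma+\lambda)\|\nabla v\|$. The source for
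  $Y_2$ then has trace norm at most
  $$
  C\big(\sigma\|\nabla v\|+\|Y_1(s)\|_2\big)^2
  \le C\lambda^4(\sigma+\lambda)^2\|\nabla v\|^2 .
  $$
  It follows that $\partial_z^2R_z(s_0)=Y_2(s_0)$ has trace norm at most
  $C\lambda^8\|\nabla v\|^2$. Now \eqref{logdet} gives the bound on $f''$.
\end{proof}

\begin{theorem}\label{T3}
  There is a universal constant $C$ with the following property. Take the
  lattice cutoff with any $\alpha>0$, $0<m_0\le\Lambda$ and $L$. If the
  potential $V_\nu(x)=L^{-3}\sum_{q\ne0}w(q)\hat\nu(q)e^{iq\cdot x}$ is
  nonzero and satisfies $|V_\nu|\le m_0$, then
  $$
  Z(\nu)\ge Z_*:=\big(1+C\alpha(\Lambda/m_0)^8\big)^{-1}.
  $$
\end{theorem}
\begin{proof}
  We may assume $C_1\ge1$, and we take $C=8\pi C_1$. Then
  $v=Z_*\alpha V_\nu$ satisfies $|v|\le m_0/2$ and
  $\|\nabla v\|^2\le4\pi Z_*^2\alpha^2\cD(\nu,\nu)$. We repeat the proof of
  Theorem \ref{T1} with $D_0-v$ in place of $D_0$, using Lemmas
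  \ref{Lgrow} and \ref{Lric}. For every real $\tilde\nu$ this gives
  $$
  \bH(\tilde\nu)-\int v\rho\ge E_0-C_1\lambda^8\|\nabla v\|^2 .
  $$
  On the other hand,
  $$
  \bH(\nu)=\bH((1-Z_*)\nu)-\int v\rho+(2Z_*-Z_*^2)\frac\alpha2\cD(\nu,\nu).
  $$
  Hence $Z(\nu)\ge2Z_*-Z_*^2(1+C\alpha\lambda^8)=Z_*$.
\end{proof}

The densities $\nu_L$ of Corollary \ref{Cmacro} satisfy the hypothesis
for large $L$ if $\nu$ is a trigonometric polynomial. The same
experiment thus measures zero charge with a smooth momentum cutoff and a
positive charge with the lattice cutoff.

\section{Interpretation of the Results\label{S7}}

As far as the mass is concerned, the picture of \cite{LS} survives in the
exact theory. The interaction never makes the electron lighter, and no
relation between $\alpha$ and $\Lambda$ is needed for this. Theorem
\ref{T1} is also a statement of stability of matter with pair creation
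allowed. If $\nu=\sum_k\nu_k$ is a sum of extended nuclei, the usual
Hamiltonian is $\bH(\nu)$ minus their self-energies. It is bounded below
by $E_0+m_0|\cQ|-\frac\alpha2\sum_k\cD(\nu_k,\nu_k)$, whatever the nuclear
charges and the cutoff.

As far as the charge is concerned, the picture fails for smooth cutoffs.
The interaction that remains after normal ordering is not a small
correction at large distances, however small $\alpha$ is. It correlates
the modes at which $\chi$ varies. Moving particles among these modes
changes $\int\rho$ without changing $\cQ$, and because of the correlations
this happens already in first order (Corollary \ref{Cconj}). The vacuum
can then supply a screening charge on the spot, although every charged
state lies at least $m_0$ above it. In a translation invariant quasi-free
state the expectation of $\delta a$ vanishes for all $a$, so the mechanism
is absent there. For $Q=0$ and $Q=1$, Theorem \ref{T2} says that both the
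energy of the nuclei and the binding energy
$E(1,0)+E(0,\nu)-E_0-E(1,\nu)$ of an electron of finite mass tend to
zero. No bounded bare coupling, and no choice of the bare mass, gives a
limit with a Coulomb force.

This is the conclusion of Landau and Pomeranchuk, but it is not their
mechanism. The screening in \cite{HLSe} builds up logarithmically in
$\Lambda/m_0$. Ours is complete at any fixed $\Lambda/m_0$, and Theorem
\ref{T3} shows that it disappears when the cutoff conserves charge
locally. A cutoff for the exact theory must therefore respect local
charge conservation, or be supplemented by further counterterms, even
though there are no photons.

Three questions are left open. The first is the sharp cutoff. There
$\int\rho$ is conserved, and $\hat\rho(q)$ violates the continuity equation
only through modes within $|q|$ of the cutoff sphere. Our argument, which
works with energies per unit volume, cannot detect such a surface effect.
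The second is whether $Z(\nu)\to0$ on the lattice as
$\Lambda/m\to\infty$, which is Landau's problem proper. The third is an
upper bound on $m$ of the size predicted in \cite{LS}, when
$\alpha\log(\Lambda/m_0)$ is small.

\begin{thebibliography}{99}

\bibitem{BBHS} V.~Bach, J.-M.~Barbaroux, B.~Helffer, and H.~Siedentop,
  On the stability of the relativistic electron-positron field,
  \emph{Comm. Math. Phys.} \textbf{201} (1999), 445--460.

\bibitem{BDG} J.-M.~Barbaroux, M.~Dimassi, and J.-C.~Guillot, Quantum
  electrodynamics of relativistic bound states with cutoffs,
  arXiv:math-ph/0312011.

\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and
    Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem{DLS} F.~J.~Dyson, E.~H.~Lieb, and B.~Simon, Phase transitions in
  quantum spin systems with isotropic and nonisotropic interactions,
  \emph{J. Stat. Phys.} \textbf{18} (1978), 335--383.

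\bibitem{GLS} P.~Gravejat, M.~Lewin, and \'E.~S\'er\'e, Ground state and
  charge renormalization in a nonlinear model of relativistic atoms,
  \emph{Comm. Math. Phys.} \textbf{286} (2009), 179--215.

\bibitem{HLSe} C.~Hainzl, M.~Lewin, and \'E.~S\'er\'e, Self-consistent
  solution for the polarized vacuum in a no-photon QED model,
  \emph{J. Phys. A} \textbf{38} (2005), 4483--4499.

\bibitem{HLSo} C.~Hainzl, M.~Lewin, and J.~P.~Solovej, The mean-field
  approximation in quantum electrodynamics: the no-photon case,
  \emph{Comm. Pure Appl. Math.} \textbf{60} (2007), 546--596.

\bibitem{KLS} T.~Kennedy, E.~H.~Lieb, and B.~S.~Shastry, Existence of
  N\'eel order in some spin-1/2 Heisenberg antiferromagnets,
  \emph{J. Stat. Phys.} \textbf{53} (1988), 1019--1030.

\bibitem{LP} L.~D.~Landau and I.~Ya.~Pomeranchuk, On point interactions
  in quantum electrodynamics, \emph{Dokl. Akad. Nauk SSSR} \textbf{102}
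  (1955), 489--492.

\bibitem{LR} O.~E.~Lanford and D.~W.~Robinson, Approach to equilibrium of
  free quantum systems, \emph{Comm. Math. Phys.} \textbf{24} (1972),
  193--210.

\bibitem{L89} E.~H.~Lieb, Two theorems on the Hubbard model,
  \emph{Phys. Rev. Lett.} \textbf{62} (1989), 1201--1204.

\bibitem{LL} E.~H.~Lieb and M.~Loss, Stability of a model of relativistic
  quantum electrodynamics, \emph{Comm. Math. Phys.} \textbf{228} (2002),
  561--588.

\bibitem{LS} E.~H.~Lieb and H.~Siedentop, Renormalization of the
  regularized relativistic electron-positron field, \emph{Comm. Math.
    Phys.} \textbf{213} (2000), 673--683.

\bibitem{MS} O.~A.~McBryan and T.~Spencer, On the decay of correlations
  in $SO(n)$-symmetric ferromagnets, \emph{Comm. Math. Phys.}
  \textbf{53} (1977), 299--302.

\bibitem{Sok} J.~Sok, Charge renormalisation in a mean-field
  approximation of QED, arXiv:1311.6575.

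\bibitem{Ta} T.~Takaesu, Ground states of quantum electrodynamics with
  cutoffs, arXiv:1509.06136.

\bibitem{VW} C.~Vafa and E.~Witten, Restrictions on symmetry breaking in
  vector-like gauge theories, \emph{Nuclear Phys. B} \textbf{234} (1984),
  173--188.

\bibitem{Wei} Z.~C.~Wei, C.~Wu, Y.~Li, S.~Zhang, and T.~Xiang, Majorana
  positivity and the fermion sign problem of quantum Monte Carlo
  simulations, \emph{Phys. Rev. Lett.} \textbf{116} (2016), 250601.

\bibitem{ZV} P.~Zin and A.~Veitia, Nonperturbative bounds on the
  ground-state energy of lattice QED, arXiv:2611.27975.

\end{thebibliography}

\end{document}
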